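\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\norm[1]{\left\| #1 \right\|}
\newcommand\inner[2]{\langle{#1},{#2}\rangle}
\newcommand\eps{\varepsilon}
\newcommand\Ep{\mathcal{E}^{+}}
\newcommand\Em{\mathcal{E}^{-}}
\newcommand\val{{\sf val}}
\newcommand\hel{{\sf hel}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Hyperplane Rounding on Small-Set Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a regular graph an $(\eps,\gamma)$ small-set expander if every set containing at most an $\eps$ fraction of the vertices has edge expansion at least $\gamma$. Braverman and Minzer showed that three well-known square-root losses disappear on such graphs. We give short, self-contained proofs of their theorems, with better parameters.
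\begin{enumerate}
  \item Max-Cut: if some cut misses only a $\delta$ fraction of the edges, their algorithm finds one that misses $O(\delta/(\eps\gamma^6))$. We show in about a page that the original Goemans--Williamson algorithm already misses only $O(\delta/(\eps\gamma^2))$, with probability at least $1/2$.
  \item Cheeger's inequality and parallel repetition: in both cases the square-root loss can be replaced by a factor $O(1/(\eps\gamma))$. These two proofs are streamlined forms of known arguments.
\end{enumerate}
The main observation is that the vertices lying near a random hyperplane usually form a small set, so the elementary Cheeger inequality for functions of small support controls the cost of rounding them.
\end{abstract}

\section{Introduction}

Expansion often makes a relaxation easier to round, because it forces a solution that varies little along edges to be concentrated. This paper concerns graphs in which only the small sets are required to expand. Throughout, $G=(V,E)$ is a $d$-regular graph on $n$ vertices and $\eps,\gamma\in(0,1]$.

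\begin{definition}
  For a nonempty $S\subseteq V$, let $\Phi(S)=|E(S,V\setminus S)|/(d|S|)$. We call $G$ an $(\eps,\gamma)$ small-set expander (SSE) if $\Phi(S)\geq\gamma$ whenever $0<|S|\leq\eps n$.
\end{definition}

Braverman and Minzer~\cite{BM} proved that on SSE's one can avoid the square-root loss in the Goemans--Williamson algorithm~\cite{GW}, and then did the same for Cheeger's inequality and for parallel repetition. Their method moves a low-dimensional solution to a nearly discrete set of points before rounding it. Our main goal is a simpler proof of their Max-Cut theorem, in which the vectors are not moved at all. We also derive their other two theorems, so that all three rest on one elementary inequality. The only outside result we use is that semi-definite programs can be solved approximately in polynomial time.

\subsection{Our Results}

\subsubsection{Max-Cut}
The main result is the following. It implies~\cite[Theorem 1.3]{BM}, where the bound is $O(\delta/(\eps\gamma^6))$.

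\begin{thm}\label{thm:MC}
  The Goemans--Williamson algorithm, preceded by a test for bipartiteness, has the following guarantee.

  \noindent{\bf Input:} an $(\eps,\gamma)$ SSE in which some cut contains at least a $1-\delta$ fraction of the edges.

  \noindent{\bf Output:} with probability at least $1/2$, a cut containing at least a $1-\frac{360\,\delta}{\eps\gamma^2}$ fraction of the edges.
\end{thm}

The algorithm does not need to know $\eps$, $\gamma$ or $\delta$, and keeping the best of $k$ hyperplanes lowers the failure probability to $2^{-k}$. In Section~\ref{sec:back} we note that a different rounding achieves $O(\delta/(\eps\gamma))$, which is optimal for this relaxation.

The closest result prior to~\cite{BM} is the recursive spectral algorithm of Kwok, Lau, Lee, Oveis Gharan and Trevisan~\cite{KLLOT}. Its guarantee is stated in terms of eigenvalues, so it is applied to SSE's through a higher-order Cheeger inequality~\cite{LOT,LRTV}, and it loses an additional factor logarithmic in $1/\delta$.

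\subsubsection{Spectral Partitioning}
Let $\lambda_2(G)$ be the second largest eigenvalue of the normalized adjacency matrix of $G$.

\begin{thm}\label{thm:cheeger}
  If $G$ is an $(\eps,\gamma)$ SSE with $\lambda_2(G)\geq 1-\delta$, then one can find in polynomial time a set $S$ with $0<|S|\leq n/2$ and $\Phi(S)\leq\frac{9\delta}{\eps\gamma}$.
\end{thm}

The bound in~\cite[Theorem 1.4]{BM} is $O(\delta/(\eps^3\gamma^3))$. Up to the constant, Theorem~\ref{thm:cheeger} is due to Kwok, Lau and Lee~\cite{KLL}.

\subsubsection{Parallel Repetition}
\begin{definition}
  A projection game $\Psi$ consists of a regular bipartite graph with sides $L,R$, a finite alphabet $\Sigma$, and a map $\pi_{uv}\colon\Sigma\to\Sigma$ for each edge $(u,v)\in L\times R$. An assignment $A\colon L\cup R\to\Sigma$ satisfies $(u,v)$ if $A(u)=\pi_{uv}(A(v))$, and $\val(\Psi)$ is the largest fraction of edges satisfied by an assignment. The game is unique if every $\pi_{uv}$ is a bijection.
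\end{definition}

The repeated game $\Psi^{\otimes t}$ has sides $L^t,R^t$ and alphabet $\Sigma^t$. Its edges are $t$-tuples of edges of $\Psi$, and its maps act coordinatewise.\footnote{This is the two-player setting, in which the proof in~\cite{BM} also takes place. A game on a non-bipartite $(\eps,\gamma)$ SSE is played on the bipartite double cover, which is an $(\eps/2,\gamma/2)$ SSE: a set $S'$ of at most $\eps n$ of its vertices projects to a set $S$ with $|S'|/2\leq|S|\leq\eps n$, and each edge leaving $S$ lifts to an edge leaving $S'$. The players must be allowed different strategies. Otherwise Max-Cut on a triangle has value $2/3$ for every $t$, by giving all coordinates the label of the first.}
In general, a game of value $1-\delta$ may have repeated value $(1-\delta^2)^{O(t)}$~\cite{Raz}. This cannot happen on SSE's with fixed parameters.

\begin{thm}\label{thm:PR}
  If $\Psi$ is a projection game on an $(\eps,\gamma)$ SSE and $\val(\Psi)\leq1-\delta$, where $0<\delta<1$, then $\val(\Psi^{\otimes t})\leq(1-\delta)^{\eps\gamma t/108}$ for all $t\geq1$.
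\end{thm}

The exponent in~\cite[Theorem 1.6]{BM} is $\Omega(\eps^3\gamma^3t)$. Tulsiani, Wright and Zhou~\cite{TWZ} had earlier proved strong parallel repetition for graphs of low threshold rank, and their theorem applies to SSE's through~\cite{LRTV}.

\subsection{Our Technique}
Expansion enters our proofs only through the local Cheeger inequality (Lemma~\ref{lem:local}). It says that a function which has small support and varies little along edges has small norm.

\subsubsection{Proof of Theorem~\ref{thm:MC}}
The proof in~\cite{BM} projects the vectors to the sphere in $\mathbb{R}^3$ and divides the sphere into cells. It pushes the vectors in light cells first to the sides and then to the corners, bounding the cost of each move by a ball-growing argument. Finally, it picks a hyperplane conditioned to miss the heavy cells.

We keep their insight that it is cheap to cut an SSE inside a region containing few vertices. The slab of width about $\eps$ around a random hyperplane is already such a region, so two steps suffice.
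\begin{enumerate}
  \item {\bf A fractional cut.} Give the vertices outside the slab the values $\pm1$, and interpolate linearly inside it. In any graph, this multiplies the expected $\ell_2^2$ cost by $O(1/\eps)$.
  \item {\bf Taking signs.} The distance from these values to their signs is supported on the slab. By the local Cheeger inequality, taking signs multiplies the cost by $O(1/\gamma^2)$.
\end{enumerate}
The signs are exactly the hyperplane cut, so the fractional cut appears only in the analysis. Each edge may still be uncut with probability about $\sqrt\delta$. The theorem bounds the median number of uncut edges, which the usual edge-by-edge computation does not see.

Clipped Gaussian projections were used for rounding by Feige and Langberg~\cite{FL} and by Charikar and Wirth~\cite{CW}. The slab also plays a role in algorithms that improve a hyperplane cut locally~\cite{FKL,CGL}.

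\subsubsection{Proofs of Theorems~\ref{thm:cheeger} and~\ref{thm:PR}}
Both square roots arise when a non-negative function $f$ is replaced by $f^2$. Following~\cite{KLLOT}, we replace it instead by the integral from $0$ to $f$ of the distance to a short list of thresholds. It was noted in~\cite{KLL} that this method works under expansion hypotheses. On an SSE the thresholds can simply be the quantiles of $f$. For parallel repetition we combine this with the analytic approach of Dinur and Steurer~\cite{DS}, in the spirit of~\cite{TWZ}. No information theory or higher-order Cheeger inequality is needed.

\section{Hyperplane Rounding on SSE's: Proof of Theorem~\ref{thm:MC}}\label{sec:MC}

From now on $G$ is an $(\eps,\gamma)$ SSE. Let $(u,v)$ be a uniformly random edge with a random orientation, so that each endpoint is uniform in $V$. For $f\colon V\to\mathbb{R}$ write
\[
\norm{f}^2=\E_v f(v)^2,\qquad \Em(f)=\E_{(u,v)}(f(u)-f(v))^2,\qquad \Ep(f)=\E_{(u,v)}(f(u)+f(v))^2.
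\]
Note that $\sqrt{\Ep}$ obeys the triangle inequality and that $\sqrt{\Ep(f)}\leq2\norm{f}$. A cut $s\colon V\to\{-1,1\}$ leaves exactly an $\Ep(s)/4$ fraction of the edges uncut.

\subsection{The Algorithm}
If $G$ is bipartite, output a bipartition. Otherwise $\delta\geq1/|E|$. The semi-definite program of~\cite{GW} minimizes $\E_{(u,v)}\norm{x_u+x_v}_2^2$ over unit vectors $x_v\in\mathbb{R}^n$, and its optimum is at most $4\delta$. Solving it to within $1/|E|$ gives unit vectors with
\begin{equation}\label{eq:sdp}
  \E_{(u,v)}\norm{x_u+x_v}_2^2\leq5\delta.
\end{equation}
Sample a standard Gaussian vector $g\in\mathbb{R}^n$ and output $s(v)={\sf sign}\inner{g}{x_v}$, where ${\sf sign}(0)=1$.

\subsection{The Fractional Cut}
For $\tau>0$ let $\psi(a)=\max(-1,\min(1,a/\tau))$. We estimate the effect of this clipping by the rotation argument of Maurey and Pisier~\cite{Pisier}. Since the Gaussian density is below $0.4$, every unit vector $x$ satisfies
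\begin{equation}\label{eq:slab}
  \Pr_g\big[|\inner{g}{x}|<\tau\big]\leq0.8\,\tau.
\end{equation}

\begin{lemma}\label{lem:clip}
  For unit vectors $x,y$ we have $\E_g\big(\psi(\inner{g}{x})-\psi(\inner{g}{y})\big)^2\leq\frac{2}{\tau}\norm{x-y}_2^2$.
\end{lemma}
\begin{proof}
  Let $p\colon[0,\theta]\to\mathbb{R}^n$ be a shortest great-circle arc from $x$ to $y$, traversed at unit speed, so that $\theta\leq\frac{\pi}{2}\norm{x-y}_2$. The function $r\mapsto\psi(\inner{g}{p(r)})$ is continuous and piecewise smooth, hence
  \[
  \psi(\inner{g}{y})-\psi(\inner{g}{x})=\frac1\tau\int_0^\theta 1_{|\inner{g}{p(r)}|<\tau}\,\inner{g}{p'(r)}\,dr.
  \]
  The vectors $p(r),p'(r)$ are orthonormal, so their inner products with $g$ are independent standard Gaussians. By~\eqref{eq:slab}, the integrand has second moment at most $0.8\tau$. By Cauchy--Schwarz, the right-hand side has second moment at most $0.8\,\theta^2/\tau\leq\frac2\tau\norm{x-y}_2^2$.
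\end{proof}

\subsection{Taking Signs}
The next lemma is the local Cheeger inequality, with its standard proof (see for instance~\cite{HLW,KLLOT}).

\begin{lemma}\label{lem:local}
  If $h\colon V\to[0,\infty)$ is nonzero on at most $\eps n$ vertices, then $\gamma\norm{h}\leq\sqrt{\Em(h)}$.
\end{lemma}
\begin{proof}
  For each $r\geq0$ the set $\{h^2>r\}$ has at most $\eps n$ vertices, so $\gamma\Pr[h(u)^2>r]\leq\Pr[h(u)^2>r\geq h(v)^2]$. Integrating over $r$ and applying Cauchy--Schwarz,
  \[
  \gamma\norm{h}^2\leq\frac12\E_{(u,v)}|h(u)^2-h(v)^2|\leq\frac12\sqrt{\Em(h)\,\Ep(h)}\leq\sqrt{\Em(h)}\,\norm{h}.\qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:sign}
  If $z\colon V\to[-1,1]$ has $|z(v)|<1$ for at most $\eps n$ vertices, then $s={\sf sign}(z)$ satisfies $\Ep(s)\leq\frac{9}{\gamma^2}\Ep(z)$.
\end{lemma}
\begin{proof}
  The function $h=|s-z|=1-|z|$ is nonzero on at most $\eps n$ vertices, and $|h(u)-h(v)|\leq|z(u)+z(v)|$. Lemma~\ref{lem:local} therefore gives $\gamma\norm{h}\leq\sqrt{\Ep(z)}$, and so
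  \[
  \sqrt{\Ep(s)}\leq\sqrt{\Ep(z)}+\sqrt{\Ep(s-z)}\leq\sqrt{\Ep(z)}+2\norm{h}\leq\frac3\gamma\sqrt{\Ep(z)}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MC}]
  Take $\tau=\eps/4$ and $z(v)=\psi(\inner{g}{x_v})$, so that the algorithm outputs $s={\sf sign}(z)$. By~\eqref{eq:slab}, the expected number of vertices with $|z(v)|<1$ is at most $\eps n/5$. Since $\psi$ is odd, Lemma~\ref{lem:clip} for the pairs $x_u,-x_v$, together with~\eqref{eq:sdp}, gives $\E_g\Ep(z)\leq40\delta/\eps$.

  By Markov's inequality, with probability at least $1-\frac15-\frac14>\frac12$ there are at most $\eps n$ vertices with $|z(v)|<1$ and also $\Ep(z)\leq160\delta/\eps$. In that case Lemma~\ref{lem:sign} shows that the fraction of uncut edges is $\Ep(s)/4\leq360\delta/(\eps\gamma^2)$.
\end{proof}

\section{Spectral Partitioning on SSE's}

In this section we construct the substitute for $f^2$ described in the introduction, and deduce Theorem~\ref{thm:cheeger}.

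\subsection{A Substitute for Squaring}

\begin{lemma}\label{lem:square}
  For every $f\colon V\to[0,\infty)$ there is a strictly increasing function $H$ such that $F=H\circ f$ satisfies
  \[
  f^2\leq F\leq\frac3\eps f^2\qquad\text{and}\qquad\E_{(u,v)}|F(u)-F(v)|\leq\frac{9}{\eps\gamma}\Em(f).
  \]
\end{lemma}
\begin{proof}
  Sort the $n$ values of $f$ and mark every $(\lfloor\eps n\rfloor+1)$-th one. This marks $k\leq1/\eps$ values. Let $Q$ consist of these values and $0$. Then $[0,\infty)\setminus Q$ is a disjoint union of open intervals $I$, each containing $f(v)$ for at most $\eps n$ vertices $v$. Define
  \[
  \rho(a)={\sf dist}(a,Q),\qquad H(a)=\frac6\eps\int_0^a\rho(b)\,db.
  \]
  As $\rho(b)\leq b$, we have $H(a)\leq3a^2/\eps$. The set $\{b\geq0:\rho(b)\leq r\}$ has length at most $(2k+1)r\leq3r/\eps$, so
  \[
  H(a)\geq\frac6\eps\int_0^{\eps a/3}\Big(a-\frac{3r}{\eps}\Big)dr=a^2.
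  \]

  For the second assertion, split $h=\rho\circ f$ into the disjointly supported functions $h_I=h\cdot1_{f\in I}$. The difference $|h_I(u)-h_I(v)|$ is at most the length of the part of $I$ between $f(u)$ and $f(v)$. These lengths sum to $|f(u)-f(v)|$, so $\sum_I\Em(h_I)\leq\Em(f)$. Applying Lemma~\ref{lem:local} to each $h_I$ gives $\gamma^2\norm{h}^2\leq\Em(f)$. Finally, $\rho$ is $1$-Lipschitz, so
  \[
  |F(u)-F(v)|\leq\frac6\eps\Big(h(u)\,|f(u)-f(v)|+\frac12(f(u)-f(v))^2\Big).
  \]
  By Cauchy--Schwarz, the expectation of the right-hand side is at most $\frac6\eps\big(\frac1\gamma+\frac12\big)\Em(f)\leq\frac{9}{\eps\gamma}\Em(f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cheeger}}
Let $x$ be an eigenvector for $\lambda_2(G)$ orthogonal to the constants, so that $\Em(x)\leq2\delta\norm{x}^2$. Let $\mu$ be a median of $x$, and let $f_+,f_-\geq0$ be the positive and negative parts of $x-\mu$. Each is supported on at most $n/2$ vertices. Moreover, $\Em(f_+)+\Em(f_-)\leq\Em(x)$ and $\norm{f_+}^2+\norm{f_-}^2=\norm{x}^2+\mu^2$. Hence one of them is a nonzero function $f$ with $\Em(f)\leq2\delta\norm{f}^2$.

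Take $F$ from Lemma~\ref{lem:square} and put $S_r=\{F>r\}$. Integrating over $0\leq r<\max F$,
\[
\int\Phi(S_r)\frac{|S_r|}{n}\,dr=\frac12\E_{(u,v)}|F(u)-F(v)|\leq\frac{9\delta}{\eps\gamma}\E_vF(v)=\frac{9\delta}{\eps\gamma}\int\frac{|S_r|}{n}\,dr.
\]
Thus $\Phi(S_r)\leq9\delta/(\eps\gamma)$ for some $r$. This set has at most $n/2$ vertices. It is a prefix or a suffix of the vertices sorted by $x$, so we can find a suitable set by trying all of these.\qed

\section{Parallel Repetition on SSE's}

In this section we prove Theorem~\ref{thm:PR} by comparing both $\val(\Psi)$ and $\val(\Psi^{\otimes t})$ to one relaxation. It is a form of the Hellinger value of Barak et al.~\cite{BHHRRS}, and it makes sense for arbitrary constraints on the edges of $G$.

\begin{definition}
  A weighted family is a finite list of assignments $A_i\colon V\to\Sigma$ and functions $f_i\colon V\to[0,\infty)$ with $\sum_if_i(w)^2=1$ for all $w\in V$. Its value is
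  \[
  \nu=\E_{(u,v)}\sum_i\chi_i\,f_i(u)f_i(v),
  \]
  where $\chi_i=\chi_i(u,v)$ is the indicator that $A_i$ satisfies the edge. Let $\hel(\Psi)$ be the supremum of these values.
\end{definition}

\subsection{Rounding a Weighted Family}
We round by correlated sampling~\cite{KT,Holenstein}, with weights supplied by Lemma~\ref{lem:square}.

\begin{lemma}\label{lem:round}
  For arbitrary constraints $\Psi$ on the edges of $G$, if there is a weighted family of value $\nu$, then $\val(\Psi)\geq1-\frac{18}{\eps\gamma}(1-\nu)$ and $\val(\Psi)\geq\nu^2/4$.
\end{lemma}
\begin{proof}
  Let $F_i\geq f_i^2$ be any functions, and let $M$ bound all their values. Draw a sequence of independent uniform pairs $(i,r)$ with $r\in[0,M]$. Each vertex $w$ takes the label $A_i(w)$ from the first pair with $r<F_i(w)$. Given an edge $(u,v)$, consider the first pair with $r<\max(F_i(u),F_i(v))$. If both endpoints take it and $\chi_i=1$, the edge is satisfied. This has probability $N/D$, where
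  \[
  N=\sum_i\chi_i\min(F_i(u),F_i(v)),\qquad D=\sum_i\max(F_i(u),F_i(v))\geq1.
  \]

  For the first bound, obtain $F_i$ from $f_i$ by Lemma~\ref{lem:square}. Then $\min(F_i(u),F_i(v))\leq\frac3\eps f_i(u)f_i(v)$, so
  \[
  1-\frac ND\leq D-N\leq\sum_i\Big(|F_i(u)-F_i(v)|+\frac3\eps(1-\chi_i)f_i(u)f_i(v)\Big).
  \]
  Averaging over the edges, the expected fraction of violated constraints is at most
  \[
  \frac{18}{\eps\gamma}\E_{(u,v)}\sum_i\Big(\frac12(f_i(u)-f_i(v))^2+(1-\chi_i)f_i(u)f_i(v)\Big)=\frac{18}{\eps\gamma}(1-\nu).
  \]

  For the second bound take $F_i=f_i^2$, so that $D\leq2$. Cauchy--Schwarz gives $\big(\sum_i\chi_if_i(u)f_i(v)\big)^2\leq ND\leq4N/D$. Averaging over the edges and using Jensen's inequality, $\nu^2\leq4\val(\Psi)$.
\end{proof}

\subsection{From the Repeated Game to a Weighted Family}
The next lemma does not use expansion. It is due to Dinur and Steurer~\cite{DS}, and we give their argument in our notation.

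\begin{lemma}\label{lem:DS}
  Every projection game satisfies $\val(\Psi^{\otimes t})\leq\hel(\Psi)^{t/2}$.
\end{lemma}
\begin{proof}
  For $B\colon R^t\to\Sigma^t$, ${\bf u}\in L^t$ and ${\bf a}\in\Sigma^t$, let $P_B({\bf u},{\bf a})$ be the probability that $\pi_{\bf uv}(B({\bf v}))={\bf a}$ for a random neighbour ${\bf v}\sim{\bf u}$. Set
  \[
  c_t=\max_B\E_{\bf u}\sum_{\bf a}P_B({\bf u},{\bf a})^2,\qquad c_0=1.
  \]
  Then $\val(\Psi^{\otimes t})=\max_B\E_{\bf u}\max_{\bf a}P_B({\bf u},{\bf a})\leq\sqrt{c_t}$. So it suffices to find, for each $t\geq0$, a weighted family of value at least $c_{t+1}/c_t$.

  Let $B$ attain $c_{t+1}$, and separate its first coordinate by writing $B(v,{\bf v})=(b_v({\bf v}),B_v({\bf v}))$. The indices of the family are the pairs $i=({\bf u},{\bf a})\in L^t\times\Sigma^t$. For $v\in R$ and $\beta\in\Sigma$ put
  \[
  m_i(v,\beta)=\frac{\Pr_{{\bf v}\sim{\bf u}}\big[b_v({\bf v})=\beta,\ \pi_{\bf uv}(B_v({\bf v}))={\bf a}\big]}{\sqrt{|L|^t\,c_t}},
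  \qquad
  f_i(v)=\sum_\beta m_i(v,\beta)=\frac{P_{B_v}({\bf u},{\bf a})}{\sqrt{|L|^t\,c_t}}.
  \]
  The definition of $c_t$ gives $\sum_if_i(v)^2\leq1$, and the choice of $B$ gives
  \[
  \frac{c_{t+1}}{c_t}=\sum_i\E_{u\in L}\sum_{\alpha\in\Sigma}p_i(u,\alpha)^2,
  \qquad\text{where}\qquad
  p_i(u,\alpha)=\E_{v\sim u}\sum_{\beta:\,\pi_{uv}(\beta)=\alpha}m_i(v,\beta).
  \]
  This sum of squares is convex in each vector $m_i(v,\cdot)$. Hence, one vector at a time, we can move its whole mass $f_i(v)$ to a single label $A_i(v)$ without decreasing the sum. After these changes, $p_i(u,\alpha)=\E_{v\sim u}f_i(v)1_{\pi_{uv}(A_i(v))=\alpha}$.

  For $u\in L$, let $A_i(u)$ maximize $p_i(u,\cdot)$, and let $f_i(u)=\sum_\alpha p_i(u,\alpha)=\E_{v\sim u}f_i(v)$. Jensen's inequality gives $\sum_if_i(u)^2\leq1$, and
  \[
  \frac{c_{t+1}}{c_t}\leq\sum_i\E_{u\in L}f_i(u)\,p_i(u,A_i(u))=\E_{(u,v)}\sum_i\chi_i\,f_i(u)f_i(v).
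  \]
  Finally, add one more index, with an arbitrary assignment, to bring every $\sum_if_i(w)^2$ up to $1$. This does not decrease the right-hand side.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:PR}}
By Lemma~\ref{lem:DS}, it is enough to show that $\hel(\Psi)\leq(1-\delta)^{\eps\gamma/54}$. If $\delta\leq15/16$, then $e^{-3\delta}\leq1-\delta$, and the first bound of Lemma~\ref{lem:round} gives
\[
\hel(\Psi)\leq1-\frac{\eps\gamma\delta}{18}\leq e^{-\eps\gamma\delta/18}\leq(1-\delta)^{\eps\gamma/54}.
\]
If $\delta>15/16$, the second bound gives $\hel(\Psi)\leq2\sqrt{1-\delta}\leq(1-\delta)^{1/4}$, which is smaller still.\qed

\subsection{Back to Max-Cut}\label{sec:back}
The coordinates of the vectors in~\eqref{eq:sdp} form a weighted family for Max-Cut: take $f_i(v)=|x_v(i)|$ and $A_i(v)={\sf sign}(x_v(i))$. Since $\chi_if_i(u)f_i(v)\geq-x_u(i)x_v(i)$, its value is at least $-\E_{(u,v)}\inner{x_u}{x_v}\geq1-5\delta/2$. Given $\eps$, the procedure of Lemma~\ref{lem:round} runs in expected time polynomial in the size of $G$ and $1/\eps$. It leaves uncut an expected fraction of at most $45\delta/(\eps\gamma)$ of the edges.

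Relative to the value of the semi-definite program, the factor $1/(\eps\gamma)$ cannot be improved. For odd $n$ and $1/n\leq\eps\leq1/2$, the $n$-cycle is an $(\eps,\gamma)$ SSE with $\eps\gamma=1/n$. Its program has value $O(1/n^2)$, as one sees by placing consecutive vertices at angle $\pi-\pi/n$ on a circle, while every cut misses at least a $1/n$ fraction of the edges.

\end{document}
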